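\documentclass[amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Vs}{\mathcal V}
\newcommand{\Aop}{\mathcal A}
\newcommand{\Kop}{\mathcal K}
\newcommand{\Cop}{\mathcal C}
\newcommand{\Lop}{\mathcal L}

\begin{document}

\title{Anisotropic Stability and Neutral Modes in Two-Dimensional Acoustic Wave Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear stability problem for the Kolmogorov-Zakharov spectrum of 2D weakly dispersive sound, for perturbations of arbitrary angular dependence and to all orders in the angular gradients. No angular harmonic grows exponentially, yet the spectrum is not an attractor. Each anisotropic harmonic carries exactly one neutral mode, which we give in closed form, and perturbations converge to a superposition of these modes at an explicit exponential rate. Anisotropic forcing produces secular growth, and we prove a nonlinear version of this growth.
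\end{abstract}

\maketitle

\section{Introduction}

Random sound waves carry energy across scales in superfluids, plasmas and compressible fluids. When the waves are weak, their spectrum obeys a Wave Kinetic Equation (WKE), whose constant-flux solution is the Kolmogorov-Zakharov (KZ) spectrum~\cite{ZLF,Naz}. For weakly dispersive sound in two dimensions this spectrum is $n_k=Bk^{-3}$~\cite{Griffin}. Its universality rests on the expectation that the cascade forgets the way it was excited.

The general stability theory of KZ spectra is due to Balk \& Zakharov~\cite{BZ}, and Falkovich~\cite{Fal} obtained the Mellin function of 2D sound. Costa, Krstulovic \& Nazarenko~\cite{CKN} showed that the acoustic Rayleigh-Jeans (RJ) and KZ spectra are linearly stable to \emph{isotropic} perturbations, in 2D and 3D. Later work on the nonlinear Schr\"odinger WKE, linear~\cite{CKN2} and nonlinear~\cite{Wang} (building on~\cite{CDG}), is also isotropic. Anisotropy has mostly been approached through stationary corrections. L'vov \& Falkovich~\cite{LF} found corrections that grow along the cascade for the scale-invariant law $\omega\propto k^{1+\epsilon}$ (see also~\cite{FS}), and nondispersive sound with broadened resonances was treated in~\cite{LLP}.

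For the physical law $\omega=c_sk(1+a^2k^2)$, the evolution of anisotropic perturbations was left open in~\cite{CKN}. The obstacle is that the angular harmonic $l$ introduces a wavenumber $k_l\sim1/(a|l|)$. Homogeneity is lost, and the Mellin transform no longer gives a Carleman equation.

Here we solve this problem in 2D by replacing the Mellin transform with a Lyapunov functional. The answer differs qualitatively from the isotropic one. An isotropic perturbation leaves every finite range of scales, whereas an anisotropic one is trapped near $k_l$ for all time. The trapping is tied to the extra invariants that Zakharov \& Schulman~\cite{ZS} found for the Kadomtsev-Petviashvili (KP-I) dispersion law, whose role in thermalization was recently studied in~\cite{KKNN}. These invariants are known. What is new is the neutral mode of the KZ spectrum, its uniqueness, the spectral gap, and their consequences.

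Section~\ref{sec:WKE} sets up the WKE with its angular dependence. Section~\ref{sec:RJ} briefly treats the RJ spectrum, for comparison. Section~\ref{sec:KZ} contains the main results, and two technical proofs are given in the Appendices.

\section{Theoretical background}
\label{sec:WKE}

\subsection{WKE for 2D acoustic waves}

We start from the three-wave WKE with interaction coefficient $V_0\sqrt{kk_1k_2}$, in the weakly dispersive limit $ak\ll1$. Consider a triad $\mathbf k=\mathbf k_1+\mathbf k_2$ with polar angles $\theta,\theta_1,\theta_2$. To leading order, geometry gives $k_1+k_2-k=k_1k_2(\theta_1-\theta_2)^2/2k$, and the frequency resonance gives $k_1+k_2-k=3a^2kk_1k_2$. Together with the balance of transverse momentum, this yields
\begin{equation}
\theta_1=\theta\pm bk_2,\qquad \theta_2=\theta\mp bk_1,\qquad b=\sqrt6\,a .
\label{eq:angles}
\end{equation}
For each sign, the momentum delta function contributes the Jacobian $1/(k_1k_2|\sin(\theta_1-\theta_2)|)=1/(bkk_1k_2)$. Extending the spectrum by $n(-k,\theta)=-n(k,\theta)$, the WKE becomes
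\begin{equation}
\begin{gathered}
\partial_tn(k,\theta)=S_t[n]=C_2\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}k_1k_2\,[n_1n_2-n(n_1+n_2)]\,dk_1,\qquad C_2=\frac{4\pi V_0^2}{c_sb},\\
k_2=k-k_1,\qquad n_1=n(k_1,\theta+bk_2),\qquad n_2=n(k_2,\theta-bk_1).
\end{gathered}
\label{eq:WKE}
\end{equation}
The interval $0<k_1<k$ describes the triads in which $\mathbf k$ is the sum wave. The two remaining half-lines describe the two orientations of the triads in which it is a summand.

For $\theta$-independent spectra, Eq.~\eqref{eq:WKE} is exactly the 2D equation of~\cite{CKN}. It neglects the same $O(a^2k^2)$ corrections, but it keeps every power of $ak\,\partial_\theta$. All results below concern Eq.~\eqref{eq:WKE}.

\subsection{Invariants and steady-state solutions}

For a test function $\psi$, set $\Delta[\psi]=\psi(k_1+k_2,\theta)-\psi(k_1,\theta+bk_2)-\psi(k_2,\theta-bk_1)$. When the integrals converge absolutely, relabelling the waves gives
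\begin{equation}
\iint\psi\,S_t[n]\,k\,dk\,d\theta=C_2\iiint_{k_1,k_2>0}kk_1k_2\,[n_1n_2-n(n_1+n_2)]\,\Delta[\psi]\,dk_1dk_2\,d\theta .
\label{eq:weak}
\end{equation}
For any function $h$, the density $\psi=h(\theta+bk)-h(\theta-bk)$ satisfies $\Delta[\psi]=0$, because the sum telescopes. These are the Zakharov-Schulman invariants~\cite{ZS}. Besides the energy density $\psi=k$, we therefore have one invariant for each $l\neq0$:
\begin{equation}
\psi_l=k_l\sin(k/k_l)\,e^{-il\theta},\qquad k_l=\frac1{\sqrt6\,a|l|}.
\label{eq:psi}
\end{equation}
For $k\ll k_l$, $\psi_l$ is the $l$-th angular harmonic of the energy density. Unlike the energy density, it stays bounded as $k\to\infty$.

The isotropic steady states of interest are the RJ spectrum $T/k$, with an ultraviolet cutoff, and the KZ spectrum $Bk^{-3}$. We write $\tau=1/(C_2B)$ for the KZ time scale.

\subsection{Linearized WKE}

Let $n=Bk^{-3}(1+A)$ with $A=\sum_lA_l(k,t)e^{il\theta}$. The harmonics decouple. Put $\gamma=A_l/k^2$, extended as an even function. The terms of Eq.~\eqref{eq:WKE} that are linear in $\gamma$ give
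\[
\frac{\tau}{k}\,\partial_t\gamma=\mathrm{p.v.}\!\int\Big\{\gamma(k_1)e^{ilbk_2}\Big(\frac1{k_2^2}-\frac{k_2}{k^3}\Big)+\gamma(k_2)e^{-ilbk_1}\Big(\frac1{k_1^2}-\frac{k_1}{k^3}\Big)-\frac{\gamma(k)}k\Big(\frac{k_2}{k_1^2}+\frac{k_1}{k_2^2}\Big)\Big\}dk_1 .
\]
We symmetrize in $k_1\leftrightarrow k_2$ and use $\mathrm{p.v.}\!\int(k_1^{-1}+k_2^{-1})dk_1=0$. For $l\ne0$ we then set $x=k/k_l$, $\sigma=2\pi t/\tau$ and renormalize $\gamma=A_l/x^2$. All the anisotropic harmonics obey the same parameter-free equation on $x>0$:
\begin{equation}
\partial_\sigma\gamma=\Lop\gamma\equiv\frac x\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\gamma(y)\cos(x-y)-\gamma(x)}{(x-y)^2}\,dy-\frac1{\pi x^2}\int_{\mathbb R}\gamma(y)\,(x-y)\cos(x-y)\,dy .
\label{eq:L}
\end{equation}
For $l=0$ the cosines are absent. The power laws $A_0=k^{-s}$, $|\mathrm{Re}\,s|<1$, are then eigenfunctions with eigenvalue $\mathcal W(s)/\tau$, where~\cite{Fal,CKN}
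\begin{equation}
\mathcal W(s)=2\pi(2+s)\tan(\pi s/2).
\label{eq:W}
\end{equation}

\section{Equilibrium solutions - Rayleigh-Jeans spectra}
\label{sec:RJ}

At equilibrium the argument is the standard one. We keep only the triads with $k_1+k_2\le k_{\max}$ and set $n=(T/k)(1+A)$. Linearizing Eq.~\eqref{eq:weak} with $\psi=k\bar\chi$ gives
\[
\frac d{dt}\iint A\bar\chi\,k\,dk\,d\theta=-C_2T\iiint\Delta[kA]\,\overline{\Delta[k\chi]}\,dk_1dk_2\,d\theta .
\]
The generator is thus bounded, self-adjoint and nonpositive on $L^2(k\,dk\,d\theta)$. By the spectral theorem, $A(t)$ converges to the projection of $A(0)$ on its kernel.

In the kernel, $w=kA_l$ satisfies $w(k_1+k_2)=w(k_1)e^{ilbk_2}+w(k_2)e^{-ilbk_1}$. For $l=0$ this gives $w\propto k$. For $l\neq0$, exchanging $k_1$ and $k_2$ and subtracting gives $w(k_1)\sin(lbk_2)=w(k_2)\sin(lbk_1)$, so $w\propto\sin(k/k_l)$. The RJ spectrum is therefore linearly stable, with one neutral mode per harmonic. These modes are tangent to the generalized equilibria built from the invariants~\cite{ZS,KKNN}.

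None of this carries over to the KZ spectrum. There the linearized operator is not self-adjoint, there is no entropy principle, and an invariant may escape to $k=\infty$, as the energy does.

\section{Non-equilibrium solutions - Kolmogorov-Zakharov spectra}
\label{sec:KZ}

\subsection{Main result}

We define
\begin{equation}
A_*(x)=\frac{\sin x}x-\cos x+x^2\int_x^\infty\frac{\sin y}{y^2}\,dy,\qquad I_l[A]=k_l\int_0^\infty A_l(k)\sin(k/k_l)\,\frac{dk}{k^2}.
\label{eq:Astar}
\end{equation}
The profile behaves as $x^2\ln(1/x)$ for $x\to0$ and as $3\sin x/x$ for $x\to\infty$. The functional $I_l$ is proportional to the invariant~\eqref{eq:psi} carried by the perturbation. Below, $C$ denotes absolute constants.

\begin{theorem}
\label{th:main}
Let the initial perturbation $A^{\rm in}$ satisfy
\[
N_0^2=\iint\big(k^{-2}|A^{\rm in}|^2+b^2|\partial_\theta A^{\rm in}|^2\big)\,dk\,d\theta<\infty .
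\]
Then the WKE linearized at the KZ spectrum has a unique global solution, in the sense of Lemma~\ref{lem:gen} for $l\neq0$ and of the multiplier~\eqref{eq:W} for $l=0$. Every $I_l$ is conserved, and
\begin{equation}
\Big(\iint|A(t)-A^\infty|^2\,\frac{dk\,d\theta}{k^2}\Big)^{1/2}\le CN_0\,e^{-\pi t/2\tau},\qquad
A^\infty=\sum_{l\ne0}\frac{I_l[A^{\rm in}]}{\frac12+\ln2}\,A_*(k/k_l)\,e^{il\theta}.
\label{eq:main}
\end{equation}
The perturbation decays to zero if and only if $I_l[A^{\rm in}]=0$ for every $l\neq0$.
\end{theorem}

The proof occupies the next three subsections. Since $\Lop$ is real, we may work with real functions.

\subsection{Reduced equation}

Functions of $x>0$ are extended evenly, and $\mathcal F\phi(p)=\hat\phi(p)=2\int_0^\infty\phi(x)\cos px\,dx$. We write $U=\hat u$, $G=\hat g$, $V=\hat v$, and use the same symbol for an operator in both representations. The symbol $\|\cdot\|$ denotes the $L^2$ norm, over $x>0$ or over $p\in\mathbb R$. Let
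\[
m(p)=\max(1,|p|),\qquad r(p)=\frac1{1+m(p)} .
\]

Take $\gamma\in C_c^\infty(0,\infty)$. Since $\pi^{-1}\int_{\mathbb R}(1-\cos z\cos pz)z^{-2}dz=m(p)$, the first term of Eq.~\eqref{eq:L} is $-x\mathcal F^{-1}[m\hat\gamma]$. The integral in the second term equals $\hat\gamma(1)\,x\cos x+\hat\gamma'(1)\sin x$. Moreover $m''=\delta_1+\delta_{-1}$ and $[(p^2-1)r]''=\mathbf 1_{|p|<1}$, so that for $x>0$
\[
\mathcal F^{-1}m=-\frac{\cos x}{\pi x^2},\qquad \mathcal F^{-1}[(p^2-1)r]=-\frac{\sin x}{\pi x^3}.
\]
Collecting these expressions,
\begin{equation}
\Lop\gamma=-x\,\mathcal F^{-1}\big[m(\hat\gamma-\hat\gamma(1))-\hat\gamma'(1)(p^2-1)r\big].
\label{eq:Lfourier}
\end{equation}

The bracket vanishes at $p=\pm1$, which suggests dividing by $p^2-1$. We introduce the potential
\begin{equation}
u(x)=\int_x^\infty\sin(y-x)\gamma(y)\,dy,\qquad u''+u=\gamma\ \ (x>0),\qquad U(p)=\frac{\hat\gamma(1)-\hat\gamma(p)}{p^2-1}.
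\label{eq:u}
\end{equation}
Note that $u(0)=\int_0^\infty\gamma\sin x\,dx=I_l$ and $2U(1)=-\hat\gamma'(1)$. The bracket in Eq.~\eqref{eq:Lfourier} is then $(1-p^2)G$, where
\begin{equation}
G=mU-2U(1)\,r,\qquad G(\pm1)=0 .
\label{eq:G}
\end{equation}
Hence $\Lop\gamma=-x(g''+g)$. Direct differentiation shows that $x(g''+g)=(\partial_x^2+1)\Kop g$, with
\begin{equation}
\Kop=\Lambda+\Cop,\qquad \Lambda g=xg,\qquad \Cop g=2\int_x^\infty\cos(y-x)g(y)\,dy .
\label{eq:K}
\end{equation}
The map $u\mapsto u''+u$ is injective on $L^2(0,\infty)$, so Eq.~\eqref{eq:L} is equivalent to
\begin{equation}
\partial_\sigma U=-\Aop U,\qquad \Aop U=\Kop G .
\label{eq:reduced}
\end{equation}

We use three spaces of even functions of $p$. Plancherel's theorem gives their descriptions on $x>0$:
\begin{align*}
\Hs&=\Big\{\|U\|_\Hs^2=\textstyle\int m(1+m)U^2dp<\infty\Big\}&&\longleftrightarrow\quad u,\ u'\in L^2,\\
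\Vs&=\{G,\ mG'\in L^2\}&&\longleftrightarrow\quad g,\ xg,\ xg'\in L^2,\\
\Ds&=\{U:\ mU\in\Vs\}&&\longleftrightarrow\quad u,\ u',\ xu,\ xu''\in L^2 .
\end{align*}
For $Z_v(x)=\int_x^\infty e^{iy}v(y)dy$, Hardy's inequalities read $\|Z_v\|\le2\|xv\|$ and $\|xZ_v\|\le\frac23\|x^2v\|$. We have $\Cop g=2\,\mathrm{Re}(e^{-ix}Z_g)$ and $-u'+iu=e^{-ix}Z_\gamma$. It follows that
\begin{equation}
\|\Cop G\|_\Hs\le C(\|G\|+\|\Lambda G\|),\qquad C^{-1}\|A_l/x\|\le\|U\|_\Ds\le C\|(1+1/x)A_l\| .
\label{eq:hardy}
\end{equation}
In particular $\Kop:\Vs\to\Hs$ is bounded. As $r\in\Vs$, so is $\Aop:\Ds\to\Hs$.

\begin{lemma}
\label{lem:gen}
The operator $\Aop$ with domain $\Ds$ is the closure in $\Hs$ of its restriction to $\gamma\in C_c^\infty(0,\infty)$, and its graph norm is equivalent to the norm of $\Ds$. The operator $-\Aop$ generates a contraction semigroup on $\Hs$. Thus each $U(0)\in\Ds$ gives a unique solution of Eq.~\eqref{eq:reduced} in $C([0,\infty);\Ds)\cap C^1([0,\infty);\Hs)$.
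\end{lemma}

The proof is in Appendix~\ref{app:gen}. The lemma shows that no boundary condition has to be chosen at $x=0$ or $x=\infty$.

\subsection{Neutral mode and conservation law}

Since $r(1)=1/2$, the function
\[
U_*=\frac rm=\frac1{m(1+m)}\in\Ds
\]
gives $G=0$ in Eq.~\eqref{eq:G}. It is therefore a stationary solution. On $x>0$, the corresponding $\gamma_*$ is the inverse transform of $(1-p^2)U_*+1$, the added constant contributing only at $x=0$. This gives
\[
\pi\gamma_*=\int_0^1\frac{3-p^2}2\cos px\,dp+\int_1^\infty\frac{\cos px}p\,dp=\frac{A_*(x)}{x^2}.
\]
The invariant carried by $A_*$ is $\pi u_*(0)=\frac12\int U_*\,dp=\frac12+\ln2$.

The weight in $\Hs$ was chosen so that the invariant is the scalar product with the neutral mode:
\[
\langle U,U_*\rangle_\Hs=\int U\,dp=2\pi u(0)=2\pi I_l .
\]
For $G\in\Vs$, the function $xg$ is continuous and vanishes at $x=0$. Hence, for $U\in\Ds$,
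\begin{equation}
\langle\Aop U,U_*\rangle_\Hs=\int\Kop G\,dp=2\pi(\Cop g)(0)=2\pi G(1)=0 .
\label{eq:cons}
\end{equation}
So $I_l$ is conserved and has no flux to infinity.

\subsection{Lyapunov functional and spectral gap}

By Eq.~\eqref{eq:G}, $m(1+m)U=(1+m)G+2U(1)$. The constant term drops out by Eq.~\eqref{eq:cons}, which leaves
\begin{equation}
\langle\Aop U,U\rangle_\Hs=Q(G)\equiv\int(1+m)\,G\,\Kop G\,dp .
\label{eq:Q}
\end{equation}
The key estimate, proved in Appendix~\ref{app:coer}, is the following.

\begin{lemma}
\label{lem:coer}
For every real $G\in\Vs$, $Q(G)\ge\frac12\|G\|^2$.
\end{lemma}

Thus $\|U\|_\Hs^2$ is a Lyapunov functional. If $U\perp U_*$, then
\[
\|U\|_\Hs^2\le\|U-2U(1)U_*\|_\Hs^2=\int\frac{1+m}m\,G^2dp\le2\|G\|^2\le4\langle\Aop U,U\rangle_\Hs .
\]
The subspace $U\perp U_*$ is invariant. With $\Pi$ the orthogonal projector on $U_*$, we conclude that
\begin{equation}
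\|e^{-\sigma\Aop}-\Pi\|_{\Hs\to\Hs}\le e^{-\sigma/4}.
\label{eq:gap}
\end{equation}
In particular, $U_*$ spans the kernel of $\Aop$, and the rest of the spectrum of $\Lop$ lies in $\mathrm{Re}\,\lambda\le-1/4$.

We now apply Eq.~\eqref{eq:gap} to both $U(0)$ and $\Aop U(0)$, noting that $\Pi\Aop=0$. By Lemma~\ref{lem:gen}, this gives $\|U(\sigma)-\Pi U(0)\|_\Ds\le Ce^{-\sigma/4}\|U(0)\|_\Ds$. Using Eq.~\eqref{eq:hardy} and returning to $k$ and $t$,
\[
\int_0^\infty|A_l(t)-A_l^\infty|^2\frac{dk}{k^2}\le Ce^{-\pi t/\tau}\int_0^\infty|A_l^{\rm in}|^2\Big(\frac1{k^2}+b^2l^2\Big)dk ,
\]
with $C$ independent of $l$.

For $l=0$, the norm on the left corresponds to the Mellin line $s=-\frac12+i\xi$. The inequality $z\sinh z\ge2(\cosh z-1)$ implies
\begin{equation}
\xi\sinh\pi\xi+\tfrac12\ge\tfrac12\cosh\pi\xi .
\label{eq:elem}
\end{equation}
On that line, Eq.~\eqref{eq:W} therefore gives $\mathrm{Re}\,\mathcal W=-2\pi(\frac32+\xi\sinh\pi\xi)/\cosh\pi\xi\le-\pi$. By Plancherel's theorem the same bound holds for $l=0$, with $A_0^\infty=0$. Summing over $l$ proves Theorem~\ref{th:main}.

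\subsection{Amplification and anisotropic forcing}

Theorem~\ref{th:main} has two immediate consequences.
\begin{enumerate}
\item \emph{The KZ spectrum is linearly unstable in the supremum norm of $A$.} Take $A^{\rm in}=\chi(k/k_l)\cos l\theta$, with $\chi\in C_c^\infty(0,1)$, $0\le\chi\le1$, and $\chi=1$ on an interval of logarithmic length $L$. Then $\int\chi\,x^{-2}\sin x\,dx\ge L\sin1$. The perturbation has size one initially and converges to $c\,A_*(k/k_l)\cos l\theta$ with $c\ge\frac23L$. The amplification is unbounded as $L\to\infty$.
\item \emph{Anisotropic forcing gives secular growth.} Add a steady source $\Phi_l\in C_c^\infty(0,\infty)$ to the equation for $A_l$, $l\neq0$. Duhamel's formula gives, in $L^2(k^{-2}dk)$,
\[
A_l(t)=\frac{t\,I_l[\Phi]}{\frac12+\ln2}\,A_*(k/k_l)+O(1).
\]
A stationary linear response exists if and only if $I_l[\Phi]=0$.
\end{enumerate}

The secular growth is not an artefact of linearization. Consider the full equation
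\begin{equation}
\partial_tn=S_t[n]+f(k,\theta)-\nu(k)\,n,\qquad f,\ \nu\ge0 .
\label{eq:forced}
\end{equation}
Fix $l\neq0$ and a phase $\varphi$, and define
\[
E[n]=\iint k^2n\,dk\,d\theta,\qquad J[n]=\iint k_l\sin(k/k_l)\cos(l\theta-\varphi)\,n\,k\,dk\,d\theta .
\]
Here $E$ is the energy in units of $c_s$, and $|J[n]|\le E[n]$. Let $P=E[f]<\infty$ be the injected power and $P_l=J[f]$ its anisotropic part.

\begin{theorem}
\label{th:nl}
Let $n\ge0$ be a solution of Eq.~\eqref{eq:forced} for which $\int(1+k^2+k\nu)\,k\sup_\theta n\,dk$ is locally bounded in time. Suppose that $P_l>0$, that $\nu=0$ for $k\le k_\nu$, and that $k_\nu>k_lP/P_l$. Then
\[
E[n(t)]\ge J[n(t)]\ge\Big(P_l-\frac{k_l}{k_\nu}P\Big)t+J[n(0)]-\frac{k_l}{k_\nu}E[n(0)] .
\]
The energy grows at least linearly, and this class contains no steady state.
\end{theorem}

The proof is a balance argument of Fj\o rtoft type~\cite{Fj}. The hypothesis makes Eq.~\eqref{eq:weak} absolutely convergent for $|\psi|\le k$, so collisions conserve both $E$ and $J$. Set $w=(k_l/k_\nu)k-k_l\sin(k/k_l)\cos(l\theta-\varphi)$. Then
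\[
\frac d{dt}\Big(J-\frac{k_l}{k_\nu}E\Big)=P_l-\frac{k_l}{k_\nu}P+\iint\nu\,w\,n\,k\,dk\,d\theta .
\]
The last integral is nonnegative, because $w\ge0$ for $k\ge k_\nu$. Integrating in time and using $E\ge0$ proves the theorem.

If we only know that $\nu\le\nu_0$ for $k\le k_\nu$, the bound $w\ge-k$ shows that any steady state must have $\nu_0E\ge P_l-k_lP/k_\nu$.

\section{Conclusion}

We have determined the long-time linear dynamics of anisotropic perturbations of the 2D acoustic KZ spectrum. Each harmonic $l\neq0$ has one explicit neutral mode, located at $k\sim1/(\sqrt6\,a|l|)$. Everything else decays at a rate of at least $\pi/2\tau$, uniformly in $l$. We do not claim that this rate is optimal. The decay found in~\cite{CKN} is therefore special to isotropic perturbations: the cascade keeps a permanent record of one number per angular harmonic. Under anisotropic forcing, small-scale dissipation removes energy but is ineffective against the invariants, which accumulate.

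These results are exact for Eq.~\eqref{eq:WKE}. At $k\sim k_l$, the terms neglected in deriving that equation are of relative order $l^{-2}$. We therefore expect the results to describe the full WKE for harmonics $|l|\gg1$ whose $k_l$ lies in the inertial range, over times short compared with $l^2\tau$, but we have not proved this. Two further problems remain open: the nonlinear continuation of the neutral modes into anisotropic steady states, and the 3D case, where the telescoping argument behind Eq.~\eqref{eq:psi} is not available.

\appendix

\section{Proof of Lemma~\ref{lem:coer}}
\label{app:coer}

The form $Q$ is continuous on $\Vs$. Cutting off at scales $x\sim\epsilon$ and $x\sim1/\epsilon$ and mollifying shows that $g\in C_c^\infty(0,\infty)$ is dense in $\Vs$, so we assume $g$ is of this type. Let
\[
F(p)=G(p)+i\tilde G(p)=2\int_0^\infty g(x)e^{ipx}dx .
\]
The function $F$ is entire and decays rapidly in the closed upper half-plane. On the real axis, $\tilde G$ is the Hilbert transform of $G$ and is odd. Since $\int_0^y\cos(y-x)\cos px\,dx=(p\sin py-\sin y)/(p^2-1)$, Eq.~\eqref{eq:K} becomes
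\[
\Lambda G=\tilde G',\qquad \Cop G=2\,\frac{p\tilde G(p)-\tilde G(1)}{p^2-1}.
\]

\subsection{Decomposition of the quadratic form}

We introduce
\[
\mathcal E=\int G\tilde G'dp=4\pi\int_0^\infty xg^2dx,\qquad M=\frac12\int m\,\mathrm{Im}(\bar FF')\,dp,\qquad Y=2\int_1^\infty\frac{G\,dp}{1+p}.
\]
From $G\tilde G'=\frac12(G\tilde G)'+\frac12\mathrm{Im}(\bar FF')$, an integration by parts gives
\begin{equation}
\int mG\,\Lambda G\,dp=M-\int_1^\infty G\tilde G\,dp .
\label{eq:mL}
\end{equation}
Next, $g\,\Cop g=-(|Z_g|^2)'$ and $Z_g(0)=F(1)/2$, so $\int G\,\Cop G\,dp=\pi|F(1)|^2$. Finally,
\[
\int(m-1)G\,\Cop G\,dp=\int_1^\infty\frac{4p}{1+p}\,G\tilde G\,dp-2\tilde G(1)Y .
\]
We write $1+m=2+(m-1)$ in the $\Cop$ term and use $2G\tilde G=\mathrm{Im}F^2$. Adding the contributions,
\begin{equation}
Q=\mathcal E+M+\mathrm{Im}\int_1^\infty\Big(\frac32-\frac2{1+p}\Big)F^2dp+2\pi|F(1)|^2-2\tilde G(1)Y .
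\label{eq:Qdec}
\end{equation}

\subsection{Rotation of the contour}

We move the integrals over $(1,\infty)$ to the ray $p=1+i\eta$, $\eta>0$, and write $F(1+i\eta)=\alpha+i\beta$. Expanding both sides verifies the identity
\[
\mathrm{Re}\Big[\Big(\frac32-\frac2{2+i\eta}\Big)(\alpha+i\beta)^2\Big]=\frac{\alpha^2+\beta^2}2-2\beta^2+\frac{(\eta\alpha-2\beta)^2}{4+\eta^2}.
\]
The integral term in Eq.~\eqref{eq:Qdec} thus equals $\frac12N-2\int_0^\infty\beta^2d\eta+R$, where
\[
N=\int_0^\infty|F(1+i\eta)|^2d\eta,\qquad R=\int_0^\infty\frac{(\eta\alpha-2\beta)^2}{4+\eta^2}\,d\eta .
\]
The same rotation gives $Y=2\int_0^\infty(\eta\alpha-2\beta)(4+\eta^2)^{-1}d\eta$. By Cauchy-Schwarz, $Y^2\le\pi R$. Since $|F(1)|\ge|\tilde G(1)|$,
\[
2\pi|F(1)|^2-2\tilde G(1)Y\ge-\frac{Y^2}{2\pi}\ge-\frac R2 .
\]
To bound $\beta$, we write $\beta=\int_0^1\big[2\int_0^\infty xg\,e^{-x\eta}\cos px\,dx\big]dp$. Cauchy-Schwarz and Plancherel give $\beta^2\le2\pi\int_0^\infty x^2g^2e^{-2x\eta}dx$, and hence $\int_0^\infty\beta^2d\eta\le\mathcal E/4$. Altogether,
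\begin{equation}
Q\ge\tfrac12\mathcal E+\tfrac12R+M+\tfrac12N\ge M+\tfrac12N .
\label{eq:QMN}
\end{equation}

\subsection{Mellin transform about $p=1$}

We have $m=\frac12(|p-1|+|p+1|)$, and $\mathrm{Im}(\bar FF')$ is even. Therefore $M=\frac12\int|p-1|\,\mathrm{Im}(\bar FF')\,dp$.

The function $\Psi(z)=e^{z/2}F(1+ie^z)$ is holomorphic in the strip $|\mathrm{Im}\,z|\le\pi/2$ and decays exponentially at both ends. It can thus be written $\Psi(z)=\int c(\xi)e^{i\xi z}d\xi$ throughout the strip. The real axis corresponds to the ray $p=1+i\eta$. The edges $\mathrm{Im}\,z=\mp\pi/2$ correspond to the half-lines $p=1\pm\rho$, $\rho>0$. With $d\mu=2\pi|c|^2d\xi$, Plancherel's theorem on these three lines gives
\[
N=\int d\mu,\qquad \int_{\pm(p-1)>0}|F|^2dp=\int e^{\pm\pi\xi}d\mu,\qquad \int_{\pm(p-1)>0}|p-1|\,\mathrm{Im}(\bar FF')\,dp=\pm\int\xi e^{\pm\pi\xi}d\mu .
\]
Since $\|F\|^2=2\|G\|^2$, we obtain
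\begin{equation}
\|G\|^2=\int\cosh\pi\xi\,d\mu,\qquad M=\int\xi\sinh\pi\xi\,d\mu\ge0 .
\label{eq:Mpos}
\end{equation}
By Eq.~\eqref{eq:elem}, $M+\frac12N\ge\frac12\|G\|^2$. With Eq.~\eqref{eq:QMN}, this proves Lemma~\ref{lem:coer}.

Equations~\eqref{eq:mL} and~\eqref{eq:Mpos} also give a bound needed below:
\begin{equation}
\int mG\,\Lambda G\,dp\ge-\tfrac12\|G\|^2\qquad\text{for all }G\in\Vs .
\label{eq:quasi}
\end{equation}

\section{Proof of Lemma~\ref{lem:gen}}
\label{app:gen}

By Eq.~\eqref{eq:Q} and Lemma~\ref{lem:coer}, $\langle\Aop U,U\rangle_\Hs\ge0$ on the dense subspace $\Ds$. By the Lumer-Phillips theorem~\cite{Pazy}, $-\Aop$ generates a contraction semigroup provided that $1+\Aop:\Ds\to\Hs$ is onto. We prove this by the method of continuity. With $V=mU$ and $0\le\epsilon\le1$, let
\[
\Aop_\epsilon U=(1-\epsilon)\Lambda V+\epsilon\Aop U=(\Lambda+\epsilon\Cop)V-2\epsilon V(1)\,\Kop r .
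\]

\subsection{A uniform estimate}

Since $v\,\Cop v=-(|Z_v|^2)'$, we have $\int_0^\infty xv\,\Cop v\,dx=\|Z_v\|^2\ge0$. The boundary term vanishes because $x|Z_v(x)|^2\le\int_x^\infty y^2v^2dy$. Hence $\|\Lambda V\|\le\|(\Lambda+\epsilon\Cop)V\|$, and Eq.~\eqref{eq:hardy} gives
\[
\|\Lambda V\|_\Hs\le C\big(\|(\Lambda+\epsilon\Cop)V\|_\Hs+\|V\|\big).
\]
The norm of $\Ds$ is equivalent to $\|V\|+\|\Lambda V\|_\Hs$. Also $|V(1)|\le\delta\|V'\|+\delta^{-1}\|V\|$ for every $\delta>0$. Taking $\delta$ small, we find
\begin{equation}
\|U\|_\Ds\le C\big(\|\Aop_\epsilon U\|_\Hs+\|U\|_\Hs\big).
\label{eq:ell}
\end{equation}
At $\epsilon=1$, this is the equivalence of the graph norm with that of $\Ds$.

By Eq.~\eqref{eq:quasi}, $\langle\Aop_0U,U\rangle_\Hs=\int(1+m)V\Lambda V\,dp\ge-\frac12\|U\|_\Hs^2$. So $\langle(1+\Aop_\epsilon)U,U\rangle_\Hs\ge\frac12\|U\|_\Hs^2$ for all $\epsilon$. Combined with Eq.~\eqref{eq:ell}, this gives $\|U\|_\Ds\le C\|(1+\Aop_\epsilon)U\|_\Hs$ uniformly in $\epsilon$. The operator $1+\Aop_1$ is therefore onto if $1+\Aop_0$ is.

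\subsection{Surjectivity at $\epsilon=0$}

The range of $1+\Aop_0$ is closed, by the last estimate. A functional that annihilates it has the form $W\mapsto\int Wm\psi\,dp$, with $\psi\in L^2$ even and
\[
\int V\psi\,dp+\int m\psi\,\Lambda V\,dp=0\qquad\text{for all }V\in\Vs .
\]
Let $V$ be the Hilbert transform of an odd $\phi\in C_c^\infty(\mathbb R)$. Then $V\in\Vs$ and $\Lambda V=-\phi'$, so $|\int m\psi\,\phi'dp|\le\|\psi\|\,\|\phi\|$. For even $\phi$ this integral vanishes. Thus $(m\psi)'\in L^2$, which means that $\psi\in\Vs$. Taking $V=\psi$ and using Eq.~\eqref{eq:quasi} gives $\frac12\|\psi\|^2\le0$. Hence $1+\Aop_0$ is onto.

\subsection{Density of smooth perturbations}

Let $U\in\Ds$, and let $\chi$ be a smooth cutoff equal to one near the origin. Then $\chi(x/L)u\to u$ in $\Ds$ as $L\to\infty$, so we may assume that $\gamma$ has bounded support. For $\gamma$ supported in a fixed bounded interval, Eq.~\eqref{eq:hardy} shows that the norm of $\Ds$ is equivalent to $\|x\gamma\|$. Smooth functions supported away from $x=0$ are dense for this norm. Thus $C_c^\infty(0,\infty)$ is dense in $\Ds$, and $\Aop$ is the closure of its restriction to this set. The identity $u(0)=I_l$ extends to $\Ds$ by continuity, since $x^{-1}\sin x\in L^2$.

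\end{document}
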